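# The cut-set bound for networks with in-block memory from the AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kramer's cut-set bound for networks with in-block memory. Given a code, we record the statistics of one block conditioned on successful decoding, and fit to them a network that is severed along the cut. On the severed network the code can only guess, and the inequality of the arithmetic and geometric means compares the two success probabilities. The proof needs no Fano inequality, no chain rule over time and no concavity of mutual information. It gives an exponential strong converse, at every blocklength and with no prefactor, at no extra cost. A variant covers cost constraints and infinite alphabets.

## 1. The model and the theorem

Logarithms are to base 2. Until Section 4, input and output alphabets are finite and messages are uniform.

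**The network** [1]. There are $K$ nodes, and time is divided into blocks of $L$ letters. At position $i$ of a block, node $k$ sends a letter $x_{k,i}$ and then receives a letter $y_{k,i}$. The received letter is a fixed function of all inputs at positions $1,\dots,i$ of that block and of the block's noise. The noises of different blocks are i.i.d. and independent of the messages.

A *strategy* $a_k$ for node $k$, called a code function in [1], is a list of $L$ maps. The $i$th map gives $x_{k,i}$ as a function of $y_{k,1},\dots,y_{k,i-1}$. A tuple $a=(a_1,\dots,a_K)$ and the noise determine, letter by letter, the block's outputs $y=(y_1,\dots,y_K)$, where $y_k=(y_{k,1},\dots,y_{k,L})$. Let $W(y|a)$ be the resulting law of $y$. For a set $S$ of nodes, $a_S$ and $y_S$ denote subtuples.

**Codes.** A code uses $m\ge1$ blocks, that is, $n=mL$ letters. There are finitely many independent messages $u_j$, each with one source node and any set of destination nodes. In a code of rate $R=(R_j)\ge0$, the message $u_j$ is uniform on a finite set of size at least $2^{nR_j}$. Each input and each final estimate of a node is a function of that node's messages and of all the letters it has received so far.

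Let $G$ be the event that all estimates are correct. A tuple $R$ is *achievable* if codes of rate $R$ can make the probability of $G$ arbitrarily close to 1. The capacity region $\mathcal C$ is the closure of the set of achievable tuples.

**Cuts.** For a set $S$ of nodes, $T$ always denotes its complement. A message *crosses* $S$ if its source is in $S$ and at least one of its destinations is in $T$. Let $R_S$ be the total rate of the crossing messages. For a law $\pi$ on pairs $(a,y)$, put

$$
I_S(\pi)=I(A_S;Y_T\mid A_T)=\mathbb E_\pi\log\frac{\pi(y_T|a)}{\pi(y_T|a_T)} .
$$

For a law $p$ on strategy tuples, $pW$ denotes the law $p(a)W(y|a)$. This is the joint law prescribed in [1], since the inputs are functions of $(a,y)$.

> **Theorem 1** (Kramer [1, Theorem 1]). For every $R\in\mathcal C$ there is one law $p$ on strategy tuples such that
> $$LR_S\le I_S(pW)\qquad\text{for all }S. \tag{1}$$

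## 2. Previous work and what is new

For $L=1$, Theorem 1 is the classical cut-set bound of El Gamal [2]; see [3, Theorem 15.10.1] and [4, Chapter 18]. Kramer's theorem unifies and strengthens bounds for relays and networks without delay [5–7].

Kramer's proof [1, Appendix A] follows the classical plan: Fano's inequality, the chain rule over blocks, reduction to one block through Markov chains, and removal of a time-sharing variable. The simplest earlier argument I know is the textbook form of this plan, run with strategies as input letters. Both arguments give only a weak converse.

For $L=1$, the success probability is known to decay exponentially outside the cut-set region. Fong and Tan [9] proved this by the method of types, and Kosut and Kliewer [10] reproved it through edge removal. An earlier Rényi-divergence argument [8] gave a weaker region, in which $p$ may depend on the cut.

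We obtain Theorem 1 from the following inequality. Let $\Pi$ be the compact set of laws $\pi(a,y)$ that vanish wherever $W(y|a)=0$, and put

$$
\Delta(\pi)=\mathbb E_\pi\log\frac{\pi(y|a)}{W(y|a)},\qquad
F(R)=\min_{\pi\in\Pi}\Big\{\Delta(\pi)+\max_S\,\big[LR_S-I_S(\pi)\big]\Big\}. \tag{2}
$$

The maximum is over all sets $S$, including $S=\emptyset$. The minimum exists because $\Delta$ and $I_S$ are continuous on $\Pi$.

> **Theorem 2.** Every code of rate $R$ with $m$ blocks succeeds with probability at most $2^{-mF(R)}$.

**The contribution is the proof in Section 3.** It replaces both the classical weak-converse argument and the separate strong-converse arguments by one use of AM–GM. I have not seen the prefactor-free bound of Theorem 2 stated for networks. I claim no novelty for exponential decay itself. For a point-to-point memoryless channel, $F$ is the exact exponent of Dueck and Körner [11], and prefactor-free bounds go back to Arimoto [12].

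The proof combines ideas that are known separately.

- Strategies as inputs are due to Shannon [13]. Restricting a long code to the strategy it uses in one block is done in [1].
- Running a code on an auxiliary channel is the idea behind the meta-converse [14]. A severed network with time-varying kernels appears as the "simulating distribution" of [8].
- Conditioning on success is the change of measure of Gu and Effros [15] and of Tyagi and Watanabe [16].
- Our AM–GM step is the inequality behind the monotonicity of the EM algorithm [17].

The choice that makes the argument short is to use a single time-invariant auxiliary channel, fitted to the average block given success.

## 3. The proof

Fix a code. A *run* $\omega=(u,y(1),\dots,y(m))$ lists the messages and the outputs of all blocks. Once node $k$'s messages and its outputs before block $t$ are fixed, its encoding rule for block $t$ is a strategy. Call it $a_k(t)$. The noise of block $t$ is independent of the messages and the earlier blocks, so the law of the run is

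$$
P(\omega)=P(u)\prod_{t=1}^m W\big(y(t)\,\big|\,a(t)\big). \tag{3}
$$

We can run the same code on any other channel $V(y|a)$, drawing $y(t)$ from $V(\cdot|a(t))$ for $t=1,\dots,m$ in turn. The resulting law $Q$ is (3) with $V$ in place of $W$. The channel $V$ need not be causal within a block.

Call $V$ *severed at $S$* if its $y_T$-marginal has the form $r(y_T|a_T)$.

**Lemma.** If $V$ is severed at $S$, then $Q(G)\le2^{-nR_S}$.

*Proof.* Under $Q$, given the messages and all earlier blocks, $y_T(t)$ has law $r(\cdot|a_T(t))$. Moreover, $a_T(t)$ depends only on the messages and earlier outputs of the nodes in $T$. Hence

$$
Q\big(y_T(1),\dots,y_T(m)\,\big|\,u\big)=\prod_t r\big(y_T(t)\,\big|\,a_T(t)\big),
$$

which does not involve the messages originating in $S$. So everything that the nodes in $T$ know is independent of the tuple $U$ of crossing messages. Choose one destination in $T$ for each crossing message. Their estimates form a guess $\hat U$ that is independent of $U$, and $Q(G)\le Q(\hat U=U)\le 2^{-nR_S}$. ∎

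**Proof of Theorem 2.** We may assume $P(G)>0$. Let

$$
\pi(a,y)=\frac1m\sum_{t=1}^m P\big(a(t)=a,\ y(t)=y\ \big|\ G\big).
$$

This law lies in $\Pi$ and does not depend on any cut. Given $S$, define

$$
V(y|a)=\pi(y_T|a_T)\,\pi(y_S|a,y_T), \tag{4}
$$

where conditional laws given null events are chosen arbitrarily. This channel is severed at $S$. On the support of $\pi$ it is positive and satisfies

$$
\frac{V(y|a)}{W(y|a)}=\frac{\pi(y|a)}{W(y|a)}\cdot\frac{\pi(y_T|a_T)}{\pi(y_T|a)} .
$$

Write $\mathbb E$ for expectation under $P$. By (3) and the definition of $\pi$,

$$
\mathbb E\Big[\log\frac{Q(\omega)}{P(\omega)}\,\Big|\,G\Big]
=m\,\mathbb E_\pi\log\frac VW=m\big(\Delta(\pi)-I_S(\pi)\big).
$$

The Lemma and the AM–GM inequality $\mathbb E X\ge2^{\mathbb E\log X}$ now give

$$
2^{-mLR_S}\ \ge\ Q(G)\ \ge\ P(G)\,\mathbb E\Big[\frac{Q(\omega)}{P(\omega)}\,\Big|\,G\Big]\ \ge\ P(G)\,2^{\,m(\Delta(\pi)-I_S(\pi))}. \tag{5}
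$$

The middle step only discards runs with $P(\omega)=0$. Since (5) holds for every $S$ with the same $\pi$, we get $P(G)\le2^{-mF(R)}$. ∎

**Proof of Theorem 1.** Both terms in the braces of (2) are nonnegative: $\Delta$ is a relative entropy, and $S=\emptyset$ contributes $0$ to the maximum. So every code of rate $R$ has $P(G)\le 2^{-F(R)}$, and $F$ vanishes at every achievable $R$. Since $|F(R)-F(R')|\le L\|R-R'\|_1$, it vanishes on all of $\mathcal C$.

For $R\in\mathcal C$, both terms therefore vanish at a minimizer $\pi$. The vanishing of $\Delta(\pi)$ says that $\pi=pW$, where $p$ is the $a$-marginal of $\pi$. The vanishing of the maximum then gives (1). ∎

This completes the proof of Kramer's theorem. The last paragraph also shows that $F(R)>0$ whenever no $p$ satisfies (1). Thus Theorem 2 is an exponential strong converse for the cut-set bound.

## 4. Costs, infinite alphabets and non-uniform messages

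Kramer also applies his bound to Gaussian networks with cost constraints, and he specifies messages only through their entropies. Two qualifications are needed in this generality, whatever proof is used.

*Infinite alphabets require a closure.* Consider a channel with inputs $(b,i)\in\{0,1\}\times\{2,3,\dots\}$ that outputs the bit $b$, flipped with probability $1/i$. Rate 1 is achievable. Yet every input law has $H(Y|X)>0$, and hence $I(X;Y)<1$.

*Entropy alone does not constrain a message.* Suppose a message equals $0$ with probability $1-\varepsilon$ and is otherwise uniform on a huge set. It can have arbitrarily large entropy, but it can be guessed with error probability $\varepsilon$ without any channel.

The next proposition is the inequality that Kramer's argument yields when its error terms are kept. It follows from the same severed channel (4), fitted without conditioning on $G$.

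Let the output alphabets be standard Borel spaces. Let the strategies range over measurable spaces on which $W$ is a probability kernel, and let the code's maps be measurable. Let the messages be independent and finite-valued, with arbitrary laws. Write $h$ for the binary entropy function.

**Proposition 3.** Consider a code with error probability $\varepsilon$, and let $p$ be the average of the laws of $a(1),\dots,a(m)$. For every $S$, if the tuple $U$ of crossing messages takes $N$ values, then

$$
H(U)\le m\,I_S(pW)+h(\varepsilon)+\varepsilon\log N. \tag{6}
$$

*Proof.* By (3), the average of the laws of the pairs $(a(t),y(t))$ is $\pi=pW$. Define $V$ by (4), using regular conditional laws. As in the Lemma, $U$ and $\hat U$ are independent under $Q$.

We may assume $I_S(\pi)<\infty$. By the definition of conditional mutual information, $I_S(\pi)=\mathbb E_\pi\log\rho$, where $\rho(a,y_T)$ is the density of $\pi(da,dy_T)$ with respect to $p(da)\,\pi(dy_T|a_T)$. Thus $W(dy|a)=\rho(a,y_T)V(dy|a)$ for $p$-almost every $a$. This holds $P$-almost surely at each $a(t)$, whose law is at most $mp$. Multiplying over blocks gives

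$$
\Lambda:=\frac{dP}{dQ}=\prod_t\rho\big(a(t),y_T(t)\big),\qquad \mathbb E\log\Lambda=m\,I_S(\pi).
$$

Let $\mu$ be the mass function of $U$, which is the same under $P$ and $Q$. We use the weight that underlies Fano's inequality:

$$
g=\frac{1-\varepsilon}{\mu(U)}\ \text{ on }G,\qquad g=\frac{\varepsilon}{N\mu(U)}\ \text{ off }G.
$$

Independence gives $\mathbb E_Q\,g\le(1-\varepsilon)\sum_vQ(\hat U=v)+\varepsilon=1$. By AM–GM,

$$
H(U)-h(\varepsilon)-\varepsilon\log N-m\,I_S(\pi)
=\mathbb E\log\frac g\Lambda\le\log\mathbb E_Q\,g\le0. \qquad ∎
$$

For uniform messages, (6) implies $(1-\varepsilon)LR_S\le I_S(pW)+h(\varepsilon)$. The tuple with entries $\max\{0,(1-\varepsilon)R_j-h(\varepsilon)\}$ therefore satisfies (1), and it tends to $R$ as $\varepsilon\to0$. So, for general alphabets, $\mathcal C$ lies in the closure of the cut-set region. For non-uniform messages with $R_j=H(u_j)/n$, (6) gives the same conclusion whenever $\varepsilon\log N/n\to0$ as well. This is the condition implicit in Kramer's use of Fano's inequality.

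Finally, the cost of a block is a function of $(a,y)$, and $pW$ is the average law of $(a(t),y(t))$. Hence $pW$ satisfies every average cost constraint that the code satisfies. For finite alphabets the admissible laws $p$ form a compact set, so the cost-constrained region needs no closure.

## 5. Comparison with the classical proof

Kramer's appendix passes through fourteen relations between information quantities and invokes four Markov chains. The textbook argument, run on strategies and compressed as far as I can, still has four stages. The table shows what happens to each in Section 3.

| Stage of the classical proof | What it rests on | In Section 3 |
|---|---|---|
| Bound the rate by an $m$-block mutual information | Fano's inequality and data processing | Replaced by the fact that an independent guess is right with probability at most $2^{-nR_S}$ |
| Split it into $m$ terms | Chain rule for mutual information | Replaced by the logarithm of the product (3) |
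| Remove the past from each term | Conditioning reduces entropy, and a Markov chain | Not needed |
| Merge $m$ input laws into one | Concavity, or time sharing and another Markov chain | Not needed |

The last two stages disappear because $V$ is the same in every block. The log-likelihood ratio is then linear in the frequencies of the pairs $(a,y)$. We therefore average over blocks before forming any information quantity, and no entropy or mutual information of more than one block ever occurs.

Both proofs need compactness to pass to vanishing error. Beyond that, Section 3 uses one independence statement, one application of AM–GM, and the fact that the relative entropy between distinct laws is positive. The classical stages yield only the weak converse, whereas (5) also yields the strong converse that required separate proofs in [9] and [10].
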